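\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{\textsc{Smooth fillings of Calabi--Yau degenerations\\ with non-isolated singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textsc{Abstract.} We study Friedman's filling problem for Calabi--Yau degenerations whose central fibres may be singular in positive dimension. If the total space is smooth and the central fibre is singular and terminal, we prove that no base change of the degeneration is bimeromorphic to a smooth family of K\"ahler Calabi--Yau manifolds. For algebraic degenerations with $h^{2,0}=0$ and canonical central fibre, we give a necessary and sufficient condition for such a family to exist. Examples in every dimension $n\geq4$ show that the smoothness of the total space is needed in the first result, and that the existence of a K\"ahler smooth filling is not a birational invariant.

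\medskip
\noindent 2020 Mathematics Subject Classification: 14D06, 14E18, 14E30, 14J32, 32S30

\noindent Keywords and Phrases: smooth filling, Calabi--Yau degeneration, terminal singularity
\end{quote}

\section{Introduction}

This article deals with the problem of deciding when a degeneration of Calabi--Yau manifolds can be replaced by a smooth family. We begin by recalling the problem and what is known about it.

By a Calabi--Yau manifold we mean a connected compact K\"ahler manifold with trivial canonical bundle. A degeneration is a flat projective morphism $f:X\to\Delta$ onto a disc whose fibres $X_t$, $t\neq0$, are Calabi--Yau manifolds of dimension $n$. Write $\Delta_m\to\Delta$ for the covering $t=s^m$ and put $X_{[m]}=X\times_\Delta\Delta_m$. A \emph{birational smooth filling} of $f$ consists of an integer $m\geq1$, a proper submersion $Y\to\Delta_m$ all of whose fibres are Calabi--Yau manifolds, and a bimeromorphic map
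\[
\varphi:X_{[m]}\dashrightarrow Y
\]
over $\Delta_m$. It is a \emph{smooth filling} if $\varphi$ is an isomorphism outside the central fibres. Thus $Y_0$ is required to be K\"ahler, but $Y$ need not be projective over the disc.

For abelian varieties, the criterion of N\'eron, Ogg and Shafarevich provides a filling as soon as the monodromy is finite. J. Koll\'ar, R. Laza, G. Sacc\`a and C. Voisin proved an analogous theorem for hyperk\"ahler manifolds in \cite{KLSV}. The question for other degenerations was raised by R. Friedman (cf. \cite{Fr1}, \cite{Fr2}), and there the monodromy is not the only obstruction. Voisin showed this in \cite{Vo} for Lefschetz degenerations of even dimension. C.-L. Wang excluded fillings of terminal degenerations of threefolds in \cite{Wa}. S. Cynk and D. van Straten constructed in \cite{CvS} a family of Calabi--Yau threefolds with trivial monodromy and no smooth filling.

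A systematic obstruction was found recently by D. Eriksson and G. Freixas i Montplet in \cite{EF}. The asymptotic behaviour of the BCOV invariant, which is built from holomorphic analytic torsion, defines a rational number $\kappa_f$. This number vanishes if $f$ has a birational smooth filling. For $X$ smooth and $n\geq3$, they prove that $(-1)^{n+1}\kappa_f>0$ for several classes of isolated singularities, including ADE and terminal Brieskorn--Pham singularities. This extends the results on nodes of Voisin and of L. Lunardon and J. Nicaise (see \cite[Section 1.1]{EF}). They conjecture the same inequality, and therefore the absence of birational smooth fillings, for all isolated terminal singularities. For non-isolated singularities they verify that $\kappa_f\neq0$ in particular examples.

This leaves the question of what happens for a singular locus of arbitrary dimension. In that case the vanishing cohomology is spread over several degrees, and its contributions to a numerical invariant may cancel. Our main result answers the question for terminal singularities.

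\medskip
\noindent\textbf{Theorem A.} \emph{Let $f:X\to\Delta$ be a degeneration whose central fibre has terminal singularities.}

(i). \emph{If $X$ is smooth, then $f$ has a birational smooth filling only if $X_0$ is smooth.}

(ii). \emph{If $X$ is allowed to be singular, this fails in every dimension $n\geq4$, even when $X_0$ is factorial and has hypersurface singularities. There are such degenerations which have a birational smooth filling but no smooth filling.}
\medskip

In (i) it is enough that $X_0$ be canonical and that the monodromy on $H^2(X_t,\Q)$ be trivial. By (ii), an obstruction which is invariant under birational modifications of the general fibre cannot decide the existence of smooth fillings. For birational smooth fillings we have the following criterion, which puts no condition on the total space.

\medskip
\noindent\textbf{Theorem B.} \emph{Let $f$ be a degeneration which comes from a family over an algebraic curve. Assume that $h^{2,0}(X_t)=0$ and that $X_0$ has canonical singularities. Then $f$ has a birational smooth filling if and only if $X_0$ is birational to a Calabi--Yau manifold $Y_0$ with $b_2(Y_0)=b_2(X_t)$.}
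\medskip

The proof of Theorem A (i) has two steps. The group $\mu_m$ acts on the singular space $X_{[m]}$ and fixes its central fibre. We first show that this action remains holomorphic on any filling $Y$, so that $Y/\mu_m$ is a filling which needs no base change. Extensions of Galois actions to smooth models were studied for K3 surfaces by C. Liedtke and Y. Matsumoto in \cite{LM}, and our argument uses the separatedness principle of \cite{MM} and \cite{Fu}. We are then left with two $K$-equivalent manifolds over the same disc, and we show that their critical loci have the same virtual Poincar\'e polynomial. The polynomial of a non-empty variety is non-zero, so no cancellation can occur. This second step is an application of the change of variables of M. Kontsevich, J. Denef and F. Loeser (cf. \cite{DL}), in the spirit of \cite{Ba} and \cite{HN}. The proof of Theorem B runs a minimal model program in a family, a method for which we refer to \cite{dFH} and \cite{KLSV}.

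The article is arranged in the following way. Section 2 collects the facts from birational geometry that we need. Section 3 contains the invariance theorem for critical loci, and Section 4 the descent of fillings. Theorem B is proved in Section 5 and Theorem A in Section 6.

\section{Birational-geometric preliminaries}

All families are considered as germs along their central fibres, and we shrink $\Delta$ whenever necessary. A curve in a family is always compact and irreducible, so it lies in a fibre. Our terminology for singularities is that of \cite{KM}.

\subsection{Models}

It is convenient to treat degenerations and their fillings together.

\begin{defn}\label{model}
A \emph{model} is a proper flat holomorphic map $f:X\to\Delta$ such that

(i). the fibres $X_t$, $t\neq0$, are Calabi--Yau manifolds of dimension $n$;

(ii). the scheme-theoretic fibre $X_0$ is a projective variety with canonical singularities;

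(iii). there is a proper modification $W\to X$ with $W$ smooth and projective over $\Delta$.

\noindent It is a \emph{smooth model} if $f$ is a submersion of manifolds.
\end{defn}

A degeneration with canonical central fibre is a model, and so are its base changes. Let $X$ be a model and let $X\dashrightarrow X'$ be a bimeromorphic map to a space which is proper over $\Delta$. By Hironaka's Chow lemma \cite{Hi} and resolution of singularities, there is a \emph{common resolution}. By this we mean a manifold $W$, projective over $\Delta$, with proper modifications $p:W\to X$ and $q:W\to X'$ which induce the given map. In particular, a birational smooth filling $Y$ of a model is a smooth model. Indeed $Y_0$ is the image of a projective variety, so it is Moishezon, and a K\"ahler Moishezon manifold is projective.

Let $X$ be a model. Canonical singularities are rational (cf. \cite[Theorem 5.22]{KM}), so $X_0$ and $X$ are normal and Cohen--Macaulay. The sheaf $f_*\omega_X$ is torsion-free of rank one, hence free. A generator $\omega$ has no zero outside $X_0$, and it does not vanish identically along $X_0$ because it is not divisible by $t$. Therefore $\omega$ trivializes $\omega_X$.

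\begin{lem}\label{crepant}
Let $\varphi:X\dashrightarrow X'$ be a bimeromorphic map of models over $\Delta$, with trivializing forms $\omega$ and $\omega'$. Let $(W,p,q)$ be a common resolution. Then
\[
{\rm div}(p^*\omega)={\rm div}(q^*\omega'),
\]
and $p$ and $q$ have the same exceptional divisors. Consequently $\varphi$ is an isomorphism between the complements of analytic subsets of codimension at least two, and it restricts to a birational map $X_0\dashrightarrow X'_0$.
\end{lem}

\begin{proof}
We may blow up $W$ further, so we assume that the strict transforms $F$ and $F'$ of $X_0$ and $X'_0$ are smooth. The analytic Grauert--Riemenschneider theorem \cite{Ta} says that $R^1p_*\omega_W=0$. Hence the residue map
\[
p_*\omega_W(F)\longrightarrow p_*\omega_F=\omega_{X_0}
\]
is surjective. Here the equality holds because $X_0$ has rational singularities. Thus the inclusion $p_*\omega_W(F)\subset\omega_X(X_0)$ is surjective modulo $t$, and it is an equality by Nakayama's lemma.

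It follows that $p^*\omega/t$ has no pole other than $F$. So $p^*\omega$ vanishes along every $p$-exceptional divisor in the central fibre. It also vanishes along the other $p$-exceptional divisors, because $X\setminus X_0$ is smooth. Therefore ${\rm div}(p^*\omega)$ is effective and its components are exactly the $p$-exceptional divisors. The same holds for $q$.

The direct image of $\omega_W$ on $\Delta$ is free of rank one. Its section $p^*\omega$ is not divisible by $t$, since it does not vanish along $F$. Neither is $q^*\omega'$. So these sections differ by a unit, and the lemma follows.
\end{proof}

The group $H^2(-,\Q)$ of a complex manifold does not change when an analytic subset of codimension at least two is removed. In the situation of Lemma~\ref{crepant}, the map $\varphi_t:X_t\dashrightarrow X'_t$ is an isomorphism in codimension one for small $t\neq0$. It therefore induces an isomorphism
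\[
\varphi_t^*:H^2(X'_t,\Q)\longrightarrow H^2(X_t,\Q).
\]

\subsection{A separatedness lemma}

We shall use the negativity lemma in the following form.

\begin{lem}\label{negativity}
Let $p:W\to X$ be a projective modification of normal spaces. Let $E$ be a $p$-exceptional $\Q$-Cartier divisor such that $E\cdot C\geq0$ for every curve $C$ contracted by $p$. Then $-E$ is effective.
\end{lem}

\begin{proof}
See \cite[Lemma 3.39]{KM}. The proof is local on $X$ and reduces to surfaces by taking hyperplane sections, so it applies to projective morphisms of analytic spaces.
\end{proof}

A class in $H^2(X,\Q)$ on a model $X$ will be called \emph{positive} if it has positive degree on every curve. Every smooth model $Y$ has a positive class. To see this, choose a K\"ahler form with rational class on the projective manifold $Y_0$, and pull it back by a $C^\infty$ trivialization $Y\cong Y_0\times\Delta$. The resulting closed form is positive on all complex lines tangent to $Y_t$ for small $t$.

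The next lemma is a variant of the theorems of Matsusaka--Mumford \cite{MM} and Fujiki \cite{Fu}.

\begin{lem}\label{separated}
Let $\varphi:X\dashrightarrow Y$ be a bimeromorphic map over $\Delta$ from a model to a smooth model. Suppose that there are positive classes $\beta\in H^2(X,\Q)$ and $\alpha\in H^2(Y,\Q)$ such that $\beta|_{X_t}=\varphi_t^*(\alpha|_{Y_t})$ for small $t\neq0$. Then $\varphi$ is an isomorphism.
\end{lem}

\begin{proof}
By Lemma~\ref{crepant}, $X$ and $Y$ have a common open subset $U$ whose complement has codimension at least two in both. As $Y$ is smooth, $\beta|_U$ extends to a class on $Y$. This class agrees with $\alpha$ on $Y_t$, and $H^2(Y,\Q)\to H^2(Y_t,\Q)$ is bijective. So $\beta|_U=\alpha|_U$.

Let $(W,p,q)$ be a common resolution. The class $p^*\beta-q^*\alpha$ vanishes on $p^{-1}(U)$. Hence it is the class of a $\Q$-divisor $E$ which is exceptional for both $p$ and $q$. If a curve $C$ is contracted by $q$, then $E\cdot C=\beta\cdot p_*C\geq0$. If it is contracted by $p$, then $E\cdot C=-\alpha\cdot q_*C\leq0$. Applying Lemma~\ref{negativity} twice, we get $E=0$.

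By positivity, $p$ and $q$ now contract the same curves. Their fibres are connected and projective, so each of them is constant on the fibres of the other. Since $X$ and $Y$ are normal, both $\varphi$ and $\varphi^{-1}$ are holomorphic.
\end{proof}

\subsection{The second cohomology of a smoothing}

\begin{lem}\label{second}
Let $f:X\to\Delta$ be a degeneration. Assume that $X_0$ is a local complete intersection whose singular locus has codimension at least three. Then the specialization map $H^2(X_0,\Q)\to H^2(X_t,\Q)$ is bijective. In particular, the monodromy on $H^2(X_t,\Q)$ is trivial.
\end{lem}

\begin{proof}
The space $X$ is a local complete intersection, so $\Q_X[n+1]$ is perverse (cf. \cite[Theorem 5.1.20]{Di}). Let $\Phi$ be the complex of vanishing cycles of $\Q_X$, normalized so that its stalks compute the reduced cohomology of the Milnor fibres. Then $\Phi[n]$ is perverse (cf. \cite[Theorem 5.2.21]{Di}), and its support has dimension at most $n-3$. So the cohomology sheaves of $\Phi$ vanish in degrees less than three. The exact sequence
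\[
H^1(X_0,\Phi)\to H^2(X_0,\Q)\to H^2(X_t,\Q)\to H^2(X_0,\Phi)
\]
gives the first assertion. The second holds because specialized classes are invariant under the monodromy.
\end{proof}

Terminal varieties are smooth in codimension two (cf. \cite[Corollary 5.18]{KM}). So Lemma~\ref{second} applies whenever $X_0$ is a terminal local complete intersection.

\section{An invariance theorem for critical loci}

\subsection{The statement}

For a constructible subset $V$ of a complex algebraic variety, let $P(V)\in\Z[u]$ be its virtual Poincar\'e polynomial. It is defined by the weight filtration on cohomology with compact support, and it is additive for disjoint unions. If $V$ is non-empty, then $P(V)$ is non-zero and has degree $2\dim V$. Put $\LL=u^2$. If all fibres of a morphism $V\to V'$ are affine spaces of dimension $e$, then $P(V)=\LL^eP(V')$. Indeed, over each stratum of a suitable stratification the direct image of $\Q$ with compact support is $\Q(-e)[-2e]$.

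No condition on canonical bundles is needed in this section. Let $f:X\to\Delta$ and $g:Y\to\Delta$ be proper surjective holomorphic maps from connected manifolds of dimension $N$, whose reduced central fibres are projective. We call them \emph{$K$-equivalent} if there are proper modifications $p:W\to X$ and $q:W\to Y$ over $\Delta$ which have the same Jacobian divisor, with $W$ smooth and projective over $\Delta$. Denote by $\Sigma_f\subset X_0$ and $\Sigma_g\subset Y_0$ the sets of critical points in the central fibres.

\begin{thm}\label{invariance}
If $f$ and $g$ are $K$-equivalent, then $P(\Sigma_f)=P(\Sigma_g)$. In particular, if $g$ is a submersion, then so is $f$.
\end{thm}

For algebraic varieties this can be read off from the first two coefficients of the motivic zeta function. We need it for families which are only analytic, so we give the argument in full.

\subsection{Jets along the central fibre}

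For $k\geq1$, let $J_k(X)$ be the set of morphisms ${\rm Spec}\,\C[\tau]/(\tau^{k+1})\to X$ whose base point lies in $X_0$. These are exactly the $k$-jets of the compact complex space $\{f^{k+1}=0\}$, whose reduction is projective. Moishezon spaces, reduced or not, are equivalent to proper algebraic spaces (cf. \cite[Theorem 7.3]{Ar}). Such an algebraic space is a scheme if its reduction is one (cf. \cite[III.3.6]{Kn}).

Thus $J_k(X)$, $J_k(Y)$ and $J_k(W)$ are algebraic varieties, and the maps $p_k$ and $q_k$ induced by $p$ and $q$ are algebraic. For $e\leq k$, the set $J_k(W)_e$ of jets which have contact order exactly $e$ with the Jacobian divisor is constructible. The following is the analytic form of \cite[Lemma 3.4]{DL}.

\begin{lem}\label{fibres}
The map $p_k$ is surjective. If $k\geq2e$, then $J_k(W)_e$ is a union of fibres of $p_k$, and each of them is an affine space of dimension $e$.
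\end{lem}

\begin{proof}
Every jet on $X$ is the jet of a holomorphic arc which is not contained in the image of the exceptional locus. Such an arc lifts to $W$ by properness. This proves the surjectivity.

Let $\gamma$ be a holomorphic arc on $W$ along which the Jacobian has order $e$. In local coordinates, put $M=Dp(\gamma(\tau))$. Then $M'=\tau^eM^{-1}$ is holomorphic, and
\begin{equation}\label{taylor}
p(\gamma+\tau^{k+1-e}v)=p(\gamma)+\tau^{k+1-e}Mv+\tau^{2(k+1-e)}Q(\tau,v)
\end{equation}
with $Q$ holomorphic. Let $\gamma'$ be any holomorphic arc on $W$ such that $p(\gamma')=p(\gamma)+\tau^{k+1}w$ with $w$ holomorphic. The equation $p(\gamma+\tau^{k+1-e}v)=p(\gamma')$ is equivalent to
\[
v+\tau^{k+1-2e}M'Q(\tau,v)=M'w.
\]
By the implicit function theorem it has a holomorphic solution $v(\tau)$.

The arc $\gamma''=\gamma+\tau^{k+1-e}v$ is congruent to $\gamma$ modulo $\tau^{e+1}$, so the Jacobian has order $e$ along it. For small $\tau\neq0$, the point $\gamma''(\tau)$ is therefore isolated in its fibre under $p$. The fibres of $p$ are connected, and we conclude that $\gamma'=\gamma''$.

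Together with (\ref{taylor}), this shows that the fibre of $p_k$ through the jet of $\gamma$ consists of the jets $\gamma+\tau^{k+1-e}v$, where $v$ runs through the kernel of $M$ on $(\C[\tau]/(\tau^e))^N$. All these jets lie in $J_k(W)_e$. The orders of the elementary divisors of $M$ add up to $e$, so the kernel has dimension $e$.
\end{proof}

\subsection{Proof of the invariance theorem}

\begin{proof}(of Theorem~\ref{invariance})
After blowing up $W$, we may assume that the common Jacobian divisor has smooth components. Let $a\geq1$ be an upper bound for the sum of its multiplicities. Denote by $B_k$ the complement in $J_k(W)$ of the sets $J_k(W)_e$ with $2e\leq k$. A jet in $B_k$ has contact order at least $k/(2a)$ with one of the components, so
\begin{equation}\label{small}
\dim B_k\leq N(k+1)-\frac{k}{2a}.
\end{equation}

For $d=1,2$, let $A_k^d(X)\subset J_k(X)$ be the set of jets along which the function $t$ vanishes modulo $\tau^d$. Define $A_k^d(Y)$ and $A_k^d(W)$ in the same way. Then $A_k^d(W)$ is the inverse image of both $A_k^d(X)$ and $A_k^d(Y)$. The condition only depends on the $1$-jet, and $X$ is smooth. Hence Lemma~\ref{fibres} gives
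\begin{align*}
\LL^{N(k-1)}P(A_1^d(X))&=P(A_k^d(X))\\
&=\sum_{2e\leq k}\LL^{-e}P\big(A_k^d(W)\cap J_k(W)_e\big)+P\big(p_k(A_k^d(W)\cap B_k)\big).
\end{align*}
The same formula holds for $Y$, with the same sum over $e$. By (\ref{small}), the polynomial $P(A_1^d(X))-P(A_1^d(Y))$ has degree at most $4N-k/a$. Since $k$ is arbitrary, it is zero.

Now $A_1^1(X)$ is the restriction of the tangent bundle of $X$ to $X_0$, and $A_1^2(X)$ is the kernel of $df$ in it. Therefore
\begin{align*}
P(A_1^1(X))&=\LL^NP(X_0),\\
P(A_1^2(X))&=\LL^{N-1}P(X_0)+(\LL^N-\LL^{N-1})P(\Sigma_f),
\end{align*}
and similarly for $Y$. The case $d=1$ gives $P(X_0)=P(Y_0)$. The case $d=2$ then gives $P(\Sigma_f)=P(\Sigma_g)$.
\end{proof}

\section{Descent of smooth fillings}

Theorem~\ref{invariance} cannot be applied to $X_{[m]}$, which is singular along $\Sigma_f$ when $m>1$. In this section we remove the base change. The group $\mu_m$ acts on $X_{[m]}$ by $\zeta\cdot(x,s)=(x,\zeta s)$, and the quotient is $X$.

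\begin{thm}\label{descent}
Let $f:X\to\Delta$ be a model whose monodromy on $H^2(X_t,\Q)$ is trivial, and let $\varphi:X_{[m]}\dashrightarrow Y$ be a birational smooth filling. Then the action of $\mu_m$ on $Y$ induced by $\varphi$ is holomorphic and fixes $Y_0$ pointwise. The quotient $Y/\mu_m\to\Delta$ is a smooth model which is bimeromorphic to $X$ over $\Delta$.
\end{thm}

\begin{proof}
Write $g:Y\to\Delta_m$ for the structure map. Choose a positive class $\alpha$ on $Y$ and put $\alpha_s=\alpha|_{Y_s}$. By Lemma~\ref{crepant}, $\alpha$ defines a class on the manifold $X_{[m]}\setminus X_0$. Its restriction to the fibre over $s$ is $\varphi_s^*\alpha_s\in H^2(X_{s^m},\Q)$. So these classes form a flat section of the pull-back of $R^2f_*\Q$ to the punctured disc. By assumption $R^2f_*\Q$ is constant on $\Delta\setminus\{0\}$, hence
\begin{equation}\label{flat}
\varphi_s^*\alpha_s=\varphi_{\zeta s}^*\alpha_{\zeta s}\quad\text{in }H^2(X_{s^m},\Q)
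\end{equation}
for all $\zeta\in\mu_m$.

Put $\sigma=\varphi\circ\zeta\circ\varphi^{-1}$. Then $g\circ\sigma=\zeta g$, so $\sigma$ is a bimeromorphic map over $\Delta_m$ from the smooth model $(Y,\zeta g)$ to the smooth model $(Y,g)$. Its restriction to $Y_s$ is $\varphi_{\zeta s}\circ\varphi_s^{-1}$. By (\ref{flat}), this restriction pulls $\alpha_{\zeta s}$ back to $\alpha_s$. Lemma~\ref{separated}, applied with $\beta=\alpha$, shows that $\sigma$ is biholomorphic.

The group $\mu_m$ acts trivially on $X_0$, and $\varphi$ is an isomorphism at the general point of $X_0$. So $\mu_m$ acts trivially on $Y_0$. Near a point of $Y_0$, take functions $y_1,\ldots,y_n$ which restrict to coordinates on $Y_0$, and replace them by their averages over $\mu_m$. This does not change their restrictions. Hence $(y_1,\ldots,y_n,s)$ is a coordinate system in which the action is $(y,s)\mapsto(y,\zeta s)$, and $(y_1,\ldots,y_n,t)$ is a coordinate system on the quotient.

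Outside $Y_0$ the action is free. So $Y/\mu_m\to\Delta$ is a proper submersion with the same fibres as $g$. Finally, $\varphi$ is equivariant and descends to a bimeromorphic map $X\dashrightarrow Y/\mu_m$.
\end{proof}

\section{A criterion for birational smooth fillings}

\subsection{The statement}

We call a degeneration \emph{algebraic} if it is the restriction to a disc of a flat projective family over a smooth algebraic curve.

\begin{thm}\label{criterion}
Let $f$ be an algebraic degeneration such that $h^{2,0}(X_t)=0$ and $X_0$ has canonical singularities. The following conditions are equivalent.

(i). The degeneration $f$ has a birational smooth filling.

(ii). The variety $X_0$ is birational to a Calabi--Yau manifold $Y_0$ with $b_2(Y_0)=b_2(X_t)$.
\end{thm}

If $Y$ is a birational smooth filling, then Lemma~\ref{crepant} shows that $Y_0$ is birational to $X_0$ and that $b_2(Y_0)=b_2(Y_s)=b_2(X_{s^m})$. So we only have to prove that (ii) implies (i).

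We shall use the following results from \cite[Corollaries 1.4.2 and 1.4.3]{BCHM}. A quasi-projective canonical variety has a projective crepant birational model which is $\Q$-factorial and terminal. For a $\Q$-factorial klt pair whose boundary is big over the base, the relative minimal model program with scaling exists and terminates.

\subsection{Proof of the criterion}

Assume (ii), and put $b=b_2(X_t)$. In this subsection $X\to C$ denotes the algebraic family. Since $h^{2,0}(X_t)=0$, the geometric generic fibre has Picard number $b$. After a finite base change and after shrinking $C$ around $0$, we may assume that $K_X\sim0$, that $X$ is smooth over $C\setminus\{0\}$, and that there are $b$ Weil divisors on $X$ whose classes form a basis of $H^2(X_t,\Q)$. Let $V$ be the $\Q$-vector space which they span. The proof of Lemma~\ref{crepant} shows that the pair $(X,X_0)$ is canonical and that $X$ is terminal.

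By a \emph{minimal model} we mean a normal $\Q$-factorial variety $X'$, projective over $C$, with a birational map to $X$ over $C$ which is an isomorphism in codimension one. Such a model exists, and we regard $V$ as a space of divisors on it. The pair $(X',X'_0)$ is crepant to $(X,X_0)$. By adjunction, $X'_0$ is a normal variety with trivial canonical sheaf and canonical singularities (cf. \cite[Theorem 5.50 and Proposition 5.51]{KM}).

\begin{lem}\label{picard}
For every minimal model $X'$, the fibre $X'_0$ is $\Q$-factorial, terminal and isomorphic to $Y_0$ in codimension one. The restriction map $V\to N^1(X'_0)_\Q$ is bijective.
\end{lem}

\begin{proof}
Let $D\in V$ be numerically trivial on $X'_0$. Its class in $H^2(X'_0,\Q)$ vanishes, so it vanishes on a neighbourhood of $X'_0$ and on the nearby fibres. For general $t$ the fibres $X'_t$ and $X_t$ are isomorphic in codimension one. Hence the class of $D$ in $H^2(X_t,\Q)$ is zero, and $D=0$. So the restriction map is injective.

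Let $Z\to X'_0$ be a projective crepant birational morphism with $Z$ terminal and $\Q$-factorial. The varieties $Z$ and $Y_0$ are birational and terminal, with trivial canonical class. So they are isomorphic in codimension one, and they have the same Picard number. We obtain
\[
b\leq\rho(X'_0)\leq\rho(Z)=\rho(Y_0)\leq b_2(Y_0)=b.
\]
Thus the restriction map is bijective. Moreover $Z\to X'_0$ contracts no curve, so it is an isomorphism.
\end{proof}

Fix a minimal model $X'$. Choose $H\in V$ whose restriction to $X'_0$ is ample. Choose $A\in V$ whose restriction to $X'_0$ is numerically the birational transform of an ample class on $Y_0$. For $0\leq\lambda\leq1$, put
\[
D_\lambda=(1-\lambda)H+\lambda A.
\]
The class $D_\lambda|_{X'_0}$ is big. It is also \emph{movable}, in the sense that it is a non-negative combination of classes of linear systems without fixed components.

\begin{lem}\label{flops}
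Let $\lambda\in[0,1]$ be rational, and suppose that $D_\lambda$ is big over $C$. Then there is a minimal model $X''$ on which $D_\lambda$ is nef over $C$, such that $D_\lambda|_{X''_0}$ is the birational transform of $D_\lambda|_{X'_0}$.
\end{lem}

\begin{proof}
Take an effective divisor $D$ which is $\Q$-linearly equivalent to $D_\lambda$ over $C$. For small rational $\varepsilon>0$ the pair $(X',\varepsilon D)$ is klt. We run its minimal model program with scaling over $C$. It is enough to show by induction that each variety $X^i$ in the program is a minimal model, and that $D_\lambda|_{X^i_0}$ is the transform of $D_\lambda|_{X'_0}$.

Suppose that this holds for $X^i$. By Lemma~\ref{picard}, $X^i_0$ and $X'_0$ are isomorphic in codimension one, so $D_\lambda|_{X^i_0}$ is movable. The next contraction is birational because $D_\lambda$ is big. Its exceptional locus $E$ is the union of the contracted curves, and $D_\lambda$ is negative on them. Hence $E\cap X^i_0$ has codimension at least two in $X^i_0$.

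The fibres of $X^i\to C$ are irreducible, so an exceptional divisor would dominate $C$ and meet $X^i_0$ in a divisor. The contraction is therefore small, and $X^{i+1}$ is again a minimal model. The map $X^i\dashrightarrow X^{i+1}$ is an isomorphism along $X^i_0\setminus E$. By Lemma~\ref{picard}, the image of this open set has complement of codimension at least two in $X^{i+1}_0$. So the restrictions of $D_\lambda$ to the two central fibres correspond to each other.
\end{proof}

\begin{proof}(of Theorem~\ref{criterion})
Let $v(\lambda)$ be the volume of $D_\lambda$ on the generic fibre of $X'$, and put $v_0(\lambda)=\vol(D_\lambda|_{X'_0})$. Both functions are continuous on $[0,1]$. The function $v_0$ is positive, and $v(0)>0$ because ampleness is an open condition.

Suppose that $\lambda$ is rational and $v(\lambda)>0$, and take $X''$ as in Lemma~\ref{flops}. Volumes are preserved by isomorphisms in codimension one. So $v(\lambda)$ and $v_0(\lambda)$ are the top self-intersection numbers of the nef divisor $D_\lambda$ on the generic and central fibres of $X''$. By flatness they are equal. By continuity, $v=v_0$ on the whole set $\{v>0\}$. This set is thus open and closed in $[0,1]$, and we get $v(1)>0$.

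Now apply Lemma~\ref{flops} with $\lambda=1$. The class $A|_{X''_0}$ is nef and is the transform of an ample class on $Y_0$. By Lemma~\ref{negativity}, these two classes have the same pull-back to a resolution of $X''_0\dashrightarrow Y_0$. As in the proof of Lemma~\ref{separated}, it follows that this map is a morphism. The Picard numbers agree, so it is an isomorphism. Therefore $X''\to C$ is smooth near $X''_0$, with trivial canonical bundle, and it is the required filling.
\end{proof}

\section{The filling problem for terminal degenerations}

\subsection{The statement}

We can now state the two parts of Theorem A in their precise form.

\begin{thm}\label{main}
Let $f:X\to\Delta$ be a degeneration with $X$ smooth. Assume that one of the following conditions holds:

(a). $X_0$ has terminal singularities;

(b). $X_0$ has canonical singularities and the monodromy on $H^2(X_t,\Q)$ is trivial.

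\noindent Then $f$ has a birational smooth filling if and only if $X_0$ is smooth.
\end{thm}

\begin{thm}\label{counter}
For every $n\geq4$ there is an algebraic degeneration $f:X\to\Delta$ of simply connected Calabi--Yau $n$-folds, with $h^{i,0}(X_t)=0$ for $0<i<n$, such that

(i). $X_0$ is singular, factorial and terminal, and has hypersurface singularities;

(ii). $f$ has a birational smooth filling with $m=1$;

(iii). $f$ has no smooth filling, for any $m$.
\end{thm}

\begin{exa}
Here is a degeneration as in Theorem~\ref{main} (a) whose singular locus is a curve. Let $u:S\to\PP^1$ be a rational elliptic surface with a nodal fibre over $0$ and a smooth fibre over $\infty$. Take a general quartic $K$ and general quadrics $Q_1$, $Q_2$ in $\PP^3$. Blow up $K\cap Q_1$, and then the strict transform of $K\cap Q_2$. On the resulting threefold $T$, the pencil spanned by $K$ and $Q_1+Q_2$ defines a morphism $w:T\to\PP^1$. Normalize it so that the reducible fibre lies over $0$, and so that $0$ is the only common critical value of $u$ and $w$. The equation $u=w+t$ defines a smooth hypersurface $X\subset S\times T\times\Delta$ whose fibres are anticanonical in $S\times T$. The fourfold $X_0$ has transversal nodes along an elliptic curve, so it is terminal.
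\end{exa}

\subsection{Proof for a smooth total space}

\begin{proof}(of Theorem~\ref{main})
If $X_0$ is smooth, then $X$ is its own filling. For the converse, note that $X_0$ is a hypersurface in a manifold. So (a) implies (b) by Lemma~\ref{second}, and we may assume (b).

Suppose that $f$ has a birational smooth filling. By Theorem~\ref{descent}, there is a smooth model $g:Y\to\Delta$ which is bimeromorphic to $X$ over $\Delta$. Let $(W,p,q)$ be a common resolution. Since $X$ and $Y$ are manifolds, the divisors of the pull-backs of their trivializing forms are the Jacobian divisors of $p$ and $q$. They coincide by Lemma~\ref{crepant}. So $f$ and $g$ are $K$-equivalent, and $f$ is a submersion by Theorem~\ref{invariance}.
\end{proof}

With the help of the criterion, the conclusion extends to the other smoothings of the same variety.

\begin{cor}\label{others}
Let $f:X\to\Delta$ be an algebraic degeneration such that $X$ is smooth, $h^{2,0}(X_t)=0$, and $X_0$ is singular and terminal. Then no degeneration with central fibre $X_0$ has a birational smooth filling, whatever its total space.
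\end{cor}

\begin{proof}
Let $X'$ be a degeneration with central fibre $X_0$ and with a birational smooth filling $Y$. By Lemma~\ref{crepant} and Lemma~\ref{second}, $Y_0$ is birational to $X_0$ and
\[
b_2(Y_0)=b_2(X'_t)=b_2(X_0)=b_2(X_t).
\]
Theorem~\ref{criterion} then gives a birational smooth filling of $f$. This contradicts Theorem~\ref{main}.
\end{proof}

\subsection{Proof for a singular total space}

Write $n=2b+r-1$ with $b\geq2$ and $r\in\{1,2\}$. Consider the coordinates
\[
x=(x_0,\ldots,x_b),\qquad y=(y_1,\ldots,y_b),\qquad z=(z_0,\ldots,z_r),
\]
and let $\mathbb T=(\C^*)^2$ act by $(\lambda,\nu)\cdot(x,y,z)=(\lambda x,\nu y,\lambda\nu z)$. Put
\[
P^+=\{x\neq0,\ (y,z)\neq0\}/\mathbb T,\qquad P^-=\{y\neq0,\ (x,z)\neq0\}/\mathbb T.
\]
These are projective bundles over $\PP^b$ and $\PP^{b-1}$ respectively, both of dimension $n+1$. They have the open set $\{x\neq0,\ y\neq0\}/\mathbb T$ in common. Its complements are
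\[
\{y=0\}=\PP^b\times\PP^r\subset P^+,\qquad \{x=0\}=\PP^{b-1}\times\PP^r\subset P^-.
\]

Denote by $\xi$, $\eta$ and $h=\xi+\eta$ the divisor classes of the coordinates $x_i$, $y_j$ and $z_l$. The nef cone of $P^+$ is spanned by $\xi$ and $h$, and that of $P^-$ by $\eta$ and $h$. On both varieties the anticanonical class is $\xi+kh$ with $k=b+r+1$. Its sections are the polynomials
\[
F=\sum_{i=0}^bx_iG_i(w,z),
\]
where the $G_i$ are forms of degree $k$ in the variables $w_{ij}=x_iy_j$ and $z_l$. Let $Y_F\subset P^+$ and $X_F\subset P^-$ be the zero loci of $F$.

\begin{lem}\label{singular}
Suppose that $Y_F$ is smooth. Then the singular locus of $X_F$ is
\[
\PP^{b-1}\times\{z\in\PP^r\mid G_0(0,z)=\cdots=G_b(0,z)=0\}.
\]
\end{lem}

\begin{proof}
Outside $\{x=0\}$, the variety $X_F$ is an open subset of $Y_F$. The locus $\{x=0\}$ is contained in $X_F$, and along it we have $dF=\sum_iG_i(0,z)\,dx_i$.
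\end{proof}

\begin{proof}(of Theorem~\ref{counter})
Put $z^*=(1:0:\cdots:0)$, and let $F_0$ be general among the polynomials with $G_i(0,z^*)=0$ for all $i$. The base locus of this linear system on $P^+$ is $\PP^b\times\{z^*\}\subset\{y=0\}$. Along it, with $z_0=1$, we have
\[
dF_0=\sum_{j=1}^bq_j(x)\,dy_j+\sum_{l=1}^r\ell_l(x)\,dz_l,
\]
where the $q_j$ are general quadratic forms and the $\ell_l$ are general linear forms. Since $b+r>b$, they have no common zero in $\PP^b$. By Bertini's theorem, $Y_{F_0}$ is smooth. Since $r\leq b$, the point $z^*$ is the only common zero of the $b+1$ forms $G_i(0,z)$. By Lemma~\ref{singular}, $X_{F_0}$ is singular exactly along a copy of $\PP^{b-1}$.

Let $F_1$ be a general anticanonical section and put $F_t=F_0+tF_1$. This pencil defines families $X\subset P^-\times\Delta$ and $Y\subset P^+\times\Delta$. The family $Y$ is smooth. The forms $G_i(0,z)$ associated to $F_1$ have no common zero, so the same is true for $F_t$ with small $t\neq0$. Hence $X_t$ is smooth for these $t$. By adjunction, all fibres of $X$ and $Y$ have trivial dualizing sheaf.

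For every small $t$, the loci $X_t\cap\{x=0\}$ and $Y_t\cap\{y=0\}$ have dimension $b+r-1$, hence codimension $b\geq2$. Their complements are isomorphic. This proves (ii). The divisor $Y_t$ is ample in $P^+$. By Lefschetz's theorems it is simply connected, it has $h^{i,0}=0$ for $0<i<n$, and both ${\rm Pic}(Y_t)$ and $H^2(Y_t,\Z)$ are freely generated by $\eta$ and $h$. The same statements follow for $X_t$ with $t\neq0$.

The hypersurface $X_0$ is normal, because its singular locus has codimension $b+r\geq3$. It is isomorphic to $Y_0$ in codimension one, and both have trivial canonical class. So the two varieties have the same exceptional valuations, with the same discrepancies, and $X_0$ is terminal. Its class group is generated by the Cartier classes $\eta$ and $h$, so it is factorial. This proves (i).

Finally, suppose that $\varphi:X_{[m]}\dashrightarrow Z$ is a smooth filling, and let $\alpha$ be a positive class on $Z$. Its restrictions to the fibres $Z_s\cong X_{s^m}$, $s\neq0$, are equal to $c\eta+c'h$ for fixed rational numbers $c$ and $c'$. A line in $\PP^{b-1}\times\{z\}\subset X_t$ has $\eta$-degree one and $h$-degree zero, so $c>0$. A curve in a fibre of $X_t\to\PP^{b-1}$ has $\eta$-degree zero and positive $h$-degree, so $c'>0$.

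Thus $c\eta+c'h$ is ample on $P^-$, and it defines a positive class on $X_{[m]}$. By Lemma~\ref{separated}, $\varphi$ is an isomorphism. This is impossible because $X_0$ is singular, and (iii) follows.
\end{proof}

\begin{rem}
(i). There is no such example for $n=3$. Flops of terminal threefolds preserve the analytic singularities (cf. \cite{Ko}), so a $\Q$-factorial terminal threefold with trivial canonical class is smooth if it is birational to a Calabi--Yau manifold.

(ii). The condition on the monodromy in Theorem~\ref{main} (b) cannot be omitted. A Lefschetz degeneration of K3 surfaces has a simultaneous resolution after a base change of degree two.

(iii). The K\"ahler condition on $Y_0$ provides the positive class used in Theorem~\ref{descent} and in Theorem~\ref{counter} (iii). We make no claim about fillings with non-K\"ahler central fibre.
\end{rem}

\begin{rem}
When the singular locus is finite, Theorem~\ref{main} (a) is the assertion on birational smooth fillings in the conjecture of \cite[Section 1.1]{EF}. Our proof gives no information on the sign of $\kappa_f$, which is the other assertion of that conjecture.
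\end{rem}

\end{document}
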